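\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\def\cl{{\mathcal L}}
\def\ce{{\mathcal E}}
\def\ff{{\mathbb F}}
\def\fn{{\mathfrak N}}
\def\fu{{\mathfrak U}}
\def\wh{\widehat}
\def\ov{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Recovering a solvable group from its lattice]{Recovering a finite solvable group from its subgroup lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the subgroup lattice of a finite solvable group $G$ determines the isomorphism type of $G$, apart from the Frattini subgroup and a quotient of Fitting length at most three. Precisely, if $R(X)$ is the nilpotent residual of the supersolvable residual of $X$, then $\cl(G)$ determines $R(G/\Phi(G))$. We deduce this from a rigidity theorem for solvable linear groups whose subgroups have the same invariant subspaces. Examples show that neither of the two residuals can be omitted, and that the result fails for nonsolvable groups.
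\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results} \label{mrsec}

Write $\cl(G)$ for the lattice of subgroups of a finite group $G$, and $\Phi(G)$ for the Frattini subgroup. Let $G^\fn$ and $G^\fu$ be the smallest normal subgroups of $G$ with, respectively, nilpotent and supersolvable quotient, and set
\[
R(G):=(G^\fu)^\fn .
\]
Then $R(G)$ is characteristic in $G$, and $G/R(G)$ has Fitting length at most three.

One can tell from $\cl(G)$ whether $G$ is solvable. Our main result says that, when it is, the lattice determines all but a bounded number of layers of the group itself.

\begin{thm} \label{main}
Let $G$ be a finite solvable group and let $\ov G$ be a group with $\cl(\ov G) \cong \cl(G)$. Then
\[
R(G/\Phi(G)) \cong R(\ov G/\Phi(\ov G)).
\]
\end{thm}

Thus two solvable groups with trivial Frattini subgroups and isomorphic lattices are extensions of one and the same group by groups of Fitting length at most three. No hypothesis is made on the Sylow subgroups, or on the primes involved.

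In Section \ref{mainproof} we derive Theorem \ref{main} from the following result on linear groups, whose proof occupies Sections \ref{hullsec}--\ref{linproof}.

\begin{thm} \label{lin}
Let $V_1,\ldots,V_n$ be finite vector spaces over prime fields, possibly of different characteristics, and let $H,\ov H$ be solvable subgroups of $\Delta=\prod_k GL(V_k)$. Assume that there is an isomorphism $\psi:\cl(H) \rightarrow \cl(\ov H)$ such that, for every $X \leq H$ and every subspace $U$ of every $V_k$,
\begin{itemize}
\item[(M1)] $X$ stabilizes $U$ if and only if $X^\psi$ does, and
\item[(M2)] $X$ centralizes $U$ if and only if $X^\psi$ does.
\end{itemize}
Then $R(H)$ and $R(\ov H)$ are conjugate in $\Delta$. If $H^\fu$ has odd order, they are equal.
\end{thm}

Our last result, proved in Section \ref{exsec}, shows that both residuals in the definition of $R$ are needed in Theorem \ref{main}, as is solvability.

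\begin{thm} \label{sharp}
There exist pairs $G,\ov G$ of finite groups with isomorphic subgroup lattices and trivial Frattini subgroups, of each of the following kinds.
\begin{enumerate}
\item Both groups are solvable, and $G'=G^\fn=G^\fu$ is not isomorphic with $\ov G'=\ov G^\fn=\ov G^\fu$.
\item Both groups are perfect, and $G \not\cong \ov G$.
\end{enumerate}
\end{thm}

We do not know whether one must factor out $\Phi(G)$ in Theorem \ref{main}, nor whether $R(X)$ can be enlarged there to $(X^\fn)^\fn$.

\subsection{Background and motivation} \label{histsec}

The basic question about subgroup lattices is how much of $G$ can be read from $\cl(G)$. It goes back to A. Rottl\"ander, who found in \cite{Ro} nonisomorphic metabelian groups with isomorphic lattices. Finite nonabelian simple groups, on the other hand, are determined by their lattices (see \cite[Chapter 7]{Sch4}).

For solvable groups, the general results have concerned properties and numerical invariants. K. Iwasawa characterized supersolvability in \cite{Iw}. That solvability depends only on the lattice is due to M. Suzuki \cite{Su} and G. Zacher \cite{Za}, and R. Schmidt gave an explicit criterion in \cite{Sch1}. Schmidt showed in \cite{Sch2} that the Fitting length is determined once it is at least three, and B. V. Jakovlev bounded the change in derived length in \cite{Ja}. In \cite{ShWo}, J. Shareshian and R. Woodroofe proved that the chief length of $G$ is the greatest length of a chain of modular elements in $\cl(G)$, and that $G$ is solvable exactly when some maximal chain has this length. Their paper led us to ask whether the lattice sees, beyond the number of chief factors, the way in which these factors are assembled.

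The earlier isomorphism theorems for solvable groups that we know of treat special families, and often use the lattice of a direct power of $G$. Examples are R. Baer's results on abelian groups in \cite{Ba} and Schmidt's results in \cite{Sch3} on groups with an elementary abelian normal Hall subgroup. The latter work is the closest to ours. In particular, the use of invariant subspaces and centralizers to describe lattice isomorphisms of coprime semidirect products is well established (see also \cite[Chapter 4]{Sch4}). K. Kearnes and \'A. Szendrei showed in \cite{KeSz} that even the lattices of all direct powers need not determine a group with cyclic Sylow subgroups. Their examples, like Rottl\"ander's, have $R(G)=1$. Theorem \ref{main} says that no such ambiguity can affect $R(G/\Phi(G))$.

Our method is to consider all groups $\ov H$ as in Theorem \ref{lin} at once. For $X \leq H$, let $\wh X$ be generated by all possible images $X^\psi$. We show that $\wh X$ is an $s$-group whenever $X$ is an $s$-subgroup of $H^\fu$, up to an exception involving the quaternion group $Q_8$. An argument with Sylow subgroups, in the spirit of the work of H. Wielandt and O. Kegel on subnormality (see \cite{Ke}), then shows that $O^2(H^\fu)$ is subnormal in the group generated by its images, and that the two groups have the same nilpotent residual. The classification of finite simple groups is not used.

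\section{Definitions and notation} \label{defsec}

Groups are finite and act on the right. The letters $p,r,s,t$ denote primes. A {\it projectivity} from $G$ to $\ov G$ is an isomorphism $\cl(G) \rightarrow \cl(\ov G)$. We write $\ell(G)$ for the number of prime factors of $|G|$, counted with multiplicity. When $G$ is solvable, this is the greatest length of a chain in $\cl(G)$. The lattice $\cl(G)$ is a chain exactly when $G$ is cyclic of prime power order. For modular elements of a lattice we refer to \cite{Sch4}. Every normal subgroup is modular, and projectivities preserve modularity.

We use standard facts on coprime action and solvable groups without comment (see \cite{As,Hu}). Among them are the following three.
\begin{itemize}
\item If $G$ is solvable and $O_{s'}(G)=1$, then $O_s(G)$ contains its centralizer and is the intersection of the centralizers of the $s$-chief factors of $G$.
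\item If $\Phi(G)=1$, then each abelian normal subgroup of $G$ has a complement.
\item A solvable subgroup of $PGL_2(p)$ is cyclic, dihedral, isomorphic with $A_4$ or $S_4$, or contained in a Borel subgroup.
\end{itemize}
We need the following known results on lattices.

\begin{thm} \label{known}
Let $\varphi$ be a projectivity from $G$ to $\ov G$.
\begin{itemize}
\item[(a)] {\rm (\cite{Su,Za})} If $G$ is solvable then so is $\ov G$.
\item[(b)] {\rm (\cite{Iw})} $G$ is supersolvable if and only if $\cl(G)$ is graded.
\item[(c)] {\rm (\cite{Su}, \cite[Theorem 2.2.6]{Sch4})} If $G$ is a noncyclic $s$-group and $\ov G$ is not an $s$-group, then $G$ is elementary abelian, and $\ov G$ is the semidirect product of an elementary abelian $s$-group with a group of prime order acting by nontrivial scalars.
\item[(d)] {\rm (\cite[Theorem 5.2.5]{Sch4})} If $M$ is modular in $\cl(G)$, then every chief factor of $G$ between the core and the normal closure of $M$ is cyclic.
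\end{itemize}
\end{thm}

The next lemma is essentially known (compare \cite[Chapters 4 and 5]{Sch4}). We prove it in the form that we use.

\begin{lemma} \label{proj}
Let $\varphi$ be a projectivity from the solvable group $G$ to $\ov G$.
\begin{enumerate}
\item If $V$ is a noncyclic minimal normal subgroup of $G$ having a complement, then $V^\varphi$ is minimal normal in $\ov G$ and $|V^\varphi|=|V|$.
\item We have $(G^\fu)^\varphi=\ov G^\fu$.
\item If $s$ divides $|G^\fu|$, then $X \leq G$ is an $s$-group if and only if $X^\varphi$ is an $s$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M$ be a complement to $V$. Then $M^\varphi$ is maximal in $\ov G$ and $\ell(\ov G)-\ell(M^\varphi)=\ell(V) \geq 2$. If $V^\varphi$ had trivial core then, by Theorem \ref{known}(d), $M^\varphi$ would complement a cyclic chief factor and so have prime index. Hence $V^\varphi$ contains a minimal normal subgroup $A$ of $\ov G$. As $A$ complements $M^\varphi$, we have $\ell(A)=\ell(V)$, so $A=V^\varphi$. Noncyclic elementary abelian groups with isomorphic lattices have the same order.

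(2) Let $K=(G^\fu)^\varphi$. The quotient of $\ov G$ by the normal closure of $K$ has a graded lattice and so is supersolvable. By Theorem \ref{known}(d), the quotient by the core of $K$ is also supersolvable. Thus $\ov G^\fu \leq K$, and symmetry gives equality.

(3) The group $G$ has a noncyclic $s$-chief factor, since otherwise $G/O_{s'}(G)$ is supersolvable. Let $X$ be a Sylow $s$-subgroup of $G$, and suppose that $X^\varphi$ is not an $s$-group. Then Theorem \ref{known}(c) applies to $X$. As $X$ is abelian, $G=O_{s'}(G)N_G(X)$. Write $N_G(X)=XD$, with $D$ an $s'$-group. Then $X$ is a direct product of irreducible $D$-modules $X_i$, and we may take $X_1$ noncyclic. Some $X_i^\varphi$ is not an $s$-group. By (1), $X_1^\varphi$ is an $s$-group and $|X_i|=s$. By Theorem \ref{known}(c), $X_i^\varphi$ does not centralize $X_1^\varphi$.

However, every complement to $X_1$ in $Y=X_1X_iD$ contains $X_i$. By (1), $X_1^\varphi$ is normal in $Y^\varphi$. The intersection of its complements is therefore normal, and so centralizes $X_1^\varphi$. This contradiction shows that $\varphi$ takes $s$-groups to $s$-groups. Now $s$ divides $|\ov G^\fu|$ by (2), and the same argument applies to $\varphi^{-1}$.
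\end{proof}

\section{Models and hulls} \label{hullsec}

From here through Section \ref{linproof}, we fix $\Delta=\prod_k GL(V_k)$ and a solvable group $H \leq \Delta$. A subspace or submodule is always understood to lie in a single $V_k$, and a {\it plane} is a subspace of dimension two. Set $N=H^\fu$, and let $\pi$ be the set of primes dividing $|N|$.

A {\it model} is a projectivity $\psi$ from $H$ to a subgroup of $\Delta$ that satisfies (M1) and (M2). The identity is a model. By Lemma \ref{proj}, models and automorphisms of $\cl(H)$ preserve the property of being an $s$-group for each $s \in \pi$, as do their inverses. If $X \leq H$ stabilizes $U$, then $C_X(U)^\psi=C_{X^\psi}(U)$. Hence $\psi$ induces a projectivity between the groups that $X$ and $X^\psi$ induce on $U$.

The {\it hull} of $X \leq H$ is
\[
\wh X:=\langle X^\psi : \psi \mbox{ is a model} \rangle \leq \Delta.
\]
It stabilizes the same subspaces as $X$, and the hull of $\langle X,Y \rangle$ is $\langle \wh X,\wh Y \rangle$.

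\begin{lemma} \label{conj}
Let $Y \leq H$ and $\gamma \in \wh Y$. There is an automorphism $\alpha$ of $\cl(H)$, fixing every subgroup that contains $Y$, such that
\[
\wh X^\gamma=\wh{X^\alpha} \quad \mbox{for all } X \leq H.
\]
If $\gamma \in Y^\psi$ for a model $\psi$, we may define $\alpha$ by $(X^\alpha)^\psi=(X^\psi)^\gamma$. In particular, if $Y^\psi$ normalizes $X^\psi$ for every model $\psi$, then $\wh Y$ normalizes $\wh X$.
\end{lemma}

\begin{proof}
It is enough to treat $\gamma \in Y^\psi$, with $\alpha$ as stated. Then $X^\alpha$ stabilizes (or centralizes) $U\gamma$ if and only if $X$ stabilizes (or centralizes) $U$. So, for each model $\psi'$, the map $X^\alpha \mapsto (X^{\psi'})^\gamma$ is again a model. This gives $\wh X^\gamma \leq \wh{X^\alpha}$, and the reverse inclusion follows on using $\gamma^{-1}$.
\end{proof}

The next lemma uses the familiar device of encoding a homomorphism by its graph, as in the theory of invariant subspace lattices (see \cite{BrFi}).

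\begin{lemma} \label{graph}
Let $X \leq H$ and let $\psi$ be a model.
\begin{enumerate}
\item If $U_1,U_2 \leq V_k$ are $X$-submodules with $U_1 \cap U_2=0$, then a linear map $U_1 \rightarrow U_2$ commutes with $X$ if and only if it commutes with $X^\psi$.
\item Suppose that $X$ generates a commutative algebra $\Lambda$ on the submodule $U$, and that $U$ has a direct summand isomorphic with $\Lambda \oplus \Lambda$. Then $X^\psi$ acts on $U$ by elements of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map commutes with $X$ exactly when its graph is $X$-invariant, so (1) holds. For (2), write $U=e_1\Lambda \oplus e_2\Lambda \oplus U'$, with the first two summands free. Given $x \in X^\psi$, we have $e_1x=e_1\lambda$ for some $\lambda \in \Lambda$. Each $u \in e_2\Lambda \oplus U'$ is the image of $e_1$ under an $X$-homomorphism, so $ux=u\lambda$ by (1). In particular $e_2x=e_2\lambda$, and we finish by exchanging $e_1$ and $e_2$.
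\end{proof}

Let $s \in \pi$ and let $X \leq H$ be an $s$-group stabilizing $U$. We call $X$ {\it tame on $U$} if $\wh X$ induces an $s$-group on $U$, and {\it tame} if $\wh X$ is an $s$-group. Subgroups and $H$-conjugates of tame groups are tame. Since $\wh X$ is generated by $s$-groups, $X$ is tame on $U$ as soon as $\wh X$ acts on $U$ within a group that has a normal Sylow $s$-subgroup.

\begin{lemma} \label{tame}
Let $s \in \pi$, and let $X \leq H$ be an $s$-group stabilizing $U \leq V_k$, where $V_k$ has characteristic $p$.
\begin{enumerate}
\item If $X$ is generated by subgroups that are tame on $U$, then $X$ is tame on $U$.
\item If $s=p$, then $X$ is tame on $U$. If $s \neq p$, then $X$ is tame on $U$ if and only if it is tame on each irreducible submodule of $U$.
\item If $U$ is irreducible, $X$ induces a cyclic group on $U$, and either $\dim U=1$ or $U$ is isomorphic with another submodule of $V_k$, then $X$ is tame on $U$.
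\item If $U,U' \leq V_k$ are distinct planes, on each of which $X$ induces $Q_8$, then $X$ is tame on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $X_1$ is maximal in $X_2 \leq X$, then $X_1^\psi \lhd X_2^\psi$ for every model $\psi$. By Lemma \ref{conj}, $\wh X_1 \lhd \wh X_2$. So the hull of any subgroup of $X$ is subnormal in $\wh X$, and subnormal $s$-subgroups generate an $s$-group.

(2) If $s=p$, all the $X^\psi$ are $p$-groups stabilizing one complete flag. If $s \neq p$, use Maschke's theorem.

(3) The group $\wh X$ induces an abelian group on $U$, by Lemma \ref{graph}(2) when $\dim U>1$.

(4) The elements that act with order four on both planes are those outside two subgroups of index four. They make up more than half of $X$, and so generate $X$. For such an element $g$, the space $U \oplus U'$ is free of rank two over $\ff_p[g] \cong \ff_p[x]/(x^2+1)$. Now apply Lemma \ref{graph}(2) and part (1).
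\end{proof}

\section{Tame Sylow subgroups} \label{tamesec}

We use the following standard result on coprime action.

\begin{lemma}[See (24.7) in \cite{As}] \label{special}
Let $P \neq 1$ be an $s$-group, and let $y$ be an automorphism of $P$ of order prime to $s$, with $[P,y]=P$. If $y$ centralizes every characteristic abelian subgroup of $P$, then $P'=\Phi(P)=Z(P)$, and this group is elementary abelian.
\end{lemma}

Most of the work lies in the next lemma.

\begin{lemma} \label{key}
Let $s \in \pi$, let $Q \leq H$ be an $s$-group, and let $y \in N_H(Q)$ be a $t$-element, $t \neq s$, such that $y^t$ centralizes $Q$. Set $B=Q\langle y \rangle$ and $P=[Q,y]$. Let $U$ be an irreducible $B$-submodule, of characteristic $p \neq s$, on which $Q$ induces a nonabelian group. Then either $P$ is tame on $U$, or $U$ is a plane on which $Q$ induces $Q_8$.
\end{lemma}

\begin{proof}
Throughout the proof we replace all groups by the groups they induce on $U$, and we assume $P \neq 1$. For every model $\psi$, the group $Q^\psi$ is the unique Sylow $s$-subgroup of $B^\psi$. By Clifford's theorem, $Q$ induces a nonabelian group on each irreducible $Q$-submodule of $U$. Set $Z=\Omega_1(Z(Q))$, and note that $C_U(Z)=0$.

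\smallskip
{\it Step 1. If $Z \leq A \leq Q$ and $A$ is elementary abelian, then $A$ and $A^\psi$ generate the same algebra on $U$. In particular, $A$ is tame on $U$.}

Let $U_0$ be an irreducible $A$-submodule. Then $A=ZC_A(U_0)$, so $U_0$ is irreducible for $Z$. An irreducible $Q$-submodule is homogeneous for $Z$, and it is reducible for $Z$, as otherwise $Q$ would act on it within a field. Hence $U_0$ occurs at least twice in the $Z$-module $U$. By Lemma \ref{graph}(2), $Z^\psi$ acts on $U_0$ within the field that $Z$ generates there. The same then holds for $A^\psi=\langle Z^\psi,C_A(U_0)^\psi \rangle$, which generates this field because it is irreducible on $U_0$.

So $A$ and $A^\psi$ have the same irreducible submodules and generate the same field on each. By Lemma \ref{graph}(1), they admit the same homomorphisms between these submodules. They therefore generate the same algebra.

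\smallskip
{\it Step 2. The lemma holds if $y$ centralizes every characteristic abelian subgroup of $P$.}

Apply Lemma \ref{special}. If $s$ is odd, then $g \mapsto g^s$ is a $y$-equivariant homomorphism from $P$ to $Z(P)$, and so is trivial on $[P,y]=P$. Thus $\langle g,Z \rangle$ is elementary abelian for each $g \in P$. By Step 1 and Lemma \ref{tame}(1), $P$ is tame on $U$.

Say $s=2$ and $P$ is not tame on $U$. Then some $\langle g \rangle \leq P$ is not tame on $U$. As $g^4=1$, Lemma \ref{tame}(2),(3) shows that $p \equiv 3 \bmod 4$, and that $U_0=\ker(g^2+1)$ is a plane on which $\langle g \rangle$ is not tame. Since $g^2 \in Z(P)$, the plane $U_0$ is invariant under $P\langle y \rangle$, and $y$ acts nontrivially on the group induced there by $P=[P,y]$. The Sylow $2$-subgroups of $GL_2(p)$ are semidihedral, and their only subgroups with a nontrivial automorphism of odd order are four-groups and copies of $Q_8$. Hence $P$ induces $Q_8$ on $U_0$. By Lemma \ref{tame}(4), $U_0$ is the only such plane in $U$. It is therefore $B$-invariant, so $U=U_0$. The same remark on semidihedral groups now gives $Q \cong Q_8$.

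\smallskip
{\it Step 3. The remaining case.}

Now $y$ acts nontrivially on some characteristic abelian subgroup $A_0$ of $P$, and hence on $A=\Omega_1(A_0)Z$. This group is elementary abelian and normal in $B$. The central element $y^t$ generates a field $C$ on $U$, and $\dim_C U \geq 2$ because $Q$ is nonabelian. Let $\ov C$ be an algebraic closure of $C$, and decompose $\ov U=U \otimes_C \ov C$ into weight spaces for $A$. As $y$ does not centralize $A$, it moves some weight space. Its nontrivial orbits on weight spaces have length $t$.

Given a model $\psi$, let $\tilde y$ generate the cyclic group $\langle y \rangle^\psi$. By Lemma \ref{graph}(2) and (M1), $\langle y^t \rangle^\psi$ generates the field $C$, so $\tilde y$ is $C$-linear. Also, $\tilde y$ normalizes $A^\psi=Q^\psi \cap \langle A,y \rangle^\psi$. By Step 1, $\tilde y$ permutes the weight spaces of $A$.

All of this applies equally to each conjugate $y^q$, $q \in Q$. Since $P \leq \langle y^q:q \in Q \rangle$, the hull $\wh P$ lies in the group generated by all the $\langle y^q \rangle^\psi$. We distinguish two cases.

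\smallskip
{\it Case (a): the weight spaces moved by $y$ have total dimension at least $2t$.} Write $c$ for $y^t$, regarded as an element of $C$. Then $\ov U$ contains a free module of rank two over $\ov C[x]/(x^t-c)$, with $x$ acting as $y$. So $x^t-c$ occurs at least twice among the invariant factors of $y$ over $C$. By Lemma \ref{graph}(2),
\[
\tilde y=\sum_{j=0}^{t-1}c_jy^j \qquad (c_j \in C).
\]
Apply $\tilde y$ to a nonzero vector in a moved weight space. The result is a weight vector, so only one $c_j$ is nonzero. Thus $\tilde y \in C^\times B$, and likewise for each $y^q$. Hence $\wh P \leq C^\times B$, a group with a normal Sylow $s$-subgroup.

\smallskip
{\it Case (b): $y$ moves exactly $t$ weight spaces, each of dimension one.} The module $\ov U$ is a direct sum of Galois conjugate irreducible $B$-modules. These are all faithful, so $y$ moves a weight space in each. Hence $\ov U$ is irreducible, $B$ is transitive on the weight spaces, and all of them are lines.

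If $Q$ were intransitive on these lines, $y$ would move every line. There would then be $t$ lines, each fixed by $Q$, and $Q$ would be abelian. So $Q$ is transitive, and the number of lines is a power $s^a$. By Glauberman's lemma, $C_Q(y)$ is transitive on the $s^a-t$ lines fixed by $y$. This number is thus a power of $s$, and it is prime to $s$. We conclude that
\[
s^a=t+1.
\]
The one line fixed by $y$ is Galois invariant. It is therefore defined over $C$, and so are all the lines.

Let $e_0 \in U$ span the fixed line, say $e_0y=c_0e_0$, and put $y_0=c_0^{-1}y$. Then $y_0^t=1$. Let $\mu$ be the Sylow $s$-subgroup of $C^\times$ and set $\ce=\mu e_0Q$. This set meets each line in one $\mu$-orbit, and is invariant under $Q$ and $y_0$. Let $\{e_1,\ldots,e_t\} \subseteq \ce$ be a $y_0$-orbit outside the fixed line. On the $C$-span of $e_0$ and $e_1+\cdots+e_t$, the element $y$ acts as the scalar $c_0$, which generates $C$. By Lemma \ref{graph}(2), $\tilde y$ acts there as a scalar $c' \in C$. Now $c'^{-1}\tilde y$ permutes the lines and fixes $e_0+\cdots+e_t$. So it permutes the $e_j$, and preserves $\ce$. The same holds for each $y^q$. Thus every element of $\wh P$ is a scalar multiple of a $C$-linear map preserving $\ce$.

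It remains to see that $\wh P$ permutes the lines as an $s$-group, for then $\wh P$ lies in the product of $C^\times$ and an $s$-group. If $t=2$, then $s=3$ and there are three lines, so each $P^\psi$ acts within $A_3$. If $t$ is odd, then $s=2$. As $B$ is doubly transitive on the lines, $Q$ permutes them as an elementary abelian group. For $g \in P$, the cyclic groups $\langle g \rangle$ and $\langle g \rangle^\psi$ have the same orbits on lines, by (M1). These orbits have length at most two, so the two groups induce the same permutations. Hence $\wh P$ induces the same group as $P$.
\end{proof}

When $2 \in \pi$, we call a $2$-subgroup $Q$ of $H$ {\it almost tame} if there is a $3$-element $y \in N_H(Q)$ with the following property. Each irreducible $Q$-submodule on which $Q$ is not tame is a $y$-invariant plane on which $Q$ induces $Q_8$, and $y$ permutes transitively the three subgroups of order four in this $Q_8$. Tame $2$-groups are almost tame, and so are $H$-conjugates of almost tame groups.

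\begin{prop} \label{cover}
Let $W=K_1/K_2$ be a noncyclic $s$-chief factor of $H$. There is an $s$-group $Q$ with $QK_2=K_1$ such that either $Q$ is tame, or $|W|=4$ and $Q$ is almost tame.
\end{prop}

\begin{proof}
Note that $s \in \pi$. Consider pairs $Q \lhd M \leq H$ such that $Q$ is an $s$-group, $QK_2=K_1$, and $M$ is irreducible on $W$. A Sylow $s$-subgroup of $K_1$ and its normalizer form such a pair. Choose a pair with $|Q|$ minimal. Then
\begin{equation} \label{minq}
\mbox{every proper $M$-invariant subgroup of $Q$ lies in $K_2$.}
\end{equation}
If $D$ is a Hall $s'$-subgroup of $C_M(W)$, then $C_Q(D) \lhd N_M(D)$ is another such pair. So every $s'$-element of $C_M(W)$ centralizes $Q$.

The group $M/C_M(W)$ is not an $s$-group. Choose a prime $t \neq s$ and a $t$-element $y \in M$ acting on $W$ with order $t$. Then $y^t$ centralizes $Q$. By (\ref{minq}), the groups $[Q,y^m]$, $m \in M$, generate $Q$. Suppose that $Q$ is not tame on the irreducible submodule $U \leq V_k$. By Lemma \ref{tame}(2), the characteristic of $V_k$ is not $s$.

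Assume first that $Q$ induces a cyclic group on $U$, generated by the image of $g_0 \in Q$. Exactly one maximal subgroup of $Q$ contains $C_Q(U)$. Since $|W|>s$, (\ref{minq}) shows that some $m \in M$ moves this maximal subgroup. Then $Um \neq U$ and $C_Q(U)C_Q(Um)=Q$. So some $g \in Q$ acts as $g_0$ on $U$ and as $g_0^m$ on $Um$. Now $U$ and $Um$ are isomorphic irreducible $\langle g \rangle$-modules. By Lemma \ref{tame}(3), $\langle g \rangle$ is tame on $U$. Hence so is $Q=\langle g \rangle C_Q(U)$, a contradiction.

Thus $Q$ induces a nonabelian group on $U$. For $m \in M$, let $U_m$ be an irreducible submodule of the $Q\langle y^m \rangle$-module generated by $U$. Then $U_m$ has a $Q$-submodule isomorphic with $U$. By Lemma \ref{graph}(1), that submodule is isomorphic with $U$ as a $\wh Q$-module. By Lemma \ref{tame}(1), some $[Q,y^m]$ is not tame on $U$, and hence not on $U_m$. Lemma \ref{key} now shows that $U$ is a plane on which $Q$ induces $Q_8$.

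By Lemma \ref{tame}(4), $U$ is the only such plane in $V_k$, so $U$ is $M$-invariant. The preimage in $Q$ of $Z(Q_8)$ is then $M$-invariant of index four. By (\ref{minq}), it is $Q \cap K_2$. Thus $W \cong Q_8/Z(Q_8)$ as $M$-groups, $t=3$, and $y$ has the required property. An appeal to Lemma \ref{tame}(2) completes the proof.
\end{proof}

\begin{prop} \label{sylow}
Every Sylow subgroup of $O^2(N)$ is tame. If $2 \in \pi$, then each Sylow $2$-subgroup of $N$ is generated by almost tame subgroups.
\end{prop}

\begin{proof}
Fix $s \in \pi$, and let $M \lhd H$ be maximal subject to having tame Sylow $s$-subgroups. Then $O_{s'}(H/M)=1$. We claim that $M$ contains every tame $s$-subgroup of $H$.

Let $X$ be a Sylow $s$-subgroup of $H$. By Lemma \ref{tame}(1), $X$ has a largest tame subgroup $X_0$, and $X \cap M \leq X_0 \lhd X$. Let $O/M=O_s(H/M)$. Then $X_0 \cap O$ is the largest tame subgroup of $X \cap O$, and so is normalized by $N_H(X \cap O)$. By the Frattini argument, $(X_0 \cap O)M \lhd H$. The choice of $M$ gives $X_0 \cap O \leq M$. Hence $X_0M/M$ centralizes $O/M$ and meets it trivially. So $X_0 \leq M$, as claimed.

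By Proposition \ref{cover}, every noncyclic $s$-chief factor of $H/M$ has order four. If $s$ is odd, it follows that $H/M$ is supersolvable, so $N \leq M$. If $s=2$, then $H/O$ embeds in a direct power of $S_3$. So $N \leq O$ and $O^2(N) \leq M$. This proves the first statement.

Let $T$ be a Sylow $2$-subgroup of $N$, and let $T_0$ be generated by the almost tame subgroups of $T$. Each $2$-subgroup of $N$ is conjugate under $O^2(N)$ to a subgroup of $T$. Therefore $T_0O^2(N)$ is generated by $O^2(N)$ and all almost tame subgroups of $N$, and so is normal in $H$. By Proposition \ref{cover}, all chief factors of $H$ between $T_0O^2(N)$ and $N$ are cyclic. As $N=H^\fu$, we get $T_0O^2(N)=N$. Since $T \cap O^2(N)$ is tame, $T_0=T$.
\end{proof}

\section{The proof of Theorem \ref{lin}} \label{linproof}

Set $N_0=O^2(N)$ and $J=\wh N_0$. By Lemma \ref{proj}, each model $\psi$ satisfies $N^\psi=(H^\psi)^\fu$ and preserves the orders of the subgroups of $N$. Consequently, for $X \leq N$, we have $O^r(X)^\psi=O^r(X^\psi)$ for all $r$, and $(X^\fn)^\psi=(X^\psi)^\fn$. In particular, $J \lhd \wh H$ by Lemma \ref{conj}.

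\begin{prop} \label{resid}
The group $J$ is solvable, and $J^\fn=(N_0^\psi)^\fn$ for every model $\psi$.
\end{prop}

\begin{proof}
Replacing $H$ by $H^\psi$ does not change the hulls, so we may take $\psi$ to be the identity. Choose a series
\[
N_0>N_1>\ldots>N_m=1, \qquad N_{j+1}=O^{r_j}(N_j).
\]
By Lemma \ref{conj}, each $\wh N_j$ is normal in $J$. If $X$ is a Sylow $s$-subgroup of $N_0$, then $\wh X$ is an $s$-group by Proposition \ref{sylow}, and $\wh N_j=\wh N_{j+1}\wh{X \cap N_j}$ whenever $r_j=s$. Hence $\wh N_j/\wh N_{j+1}$ is an $r_j$-group, $J$ is solvable, and $\wh X$ is a Sylow $s$-subgroup of $J$. By Lemma \ref{conj}, every Sylow $s$-subgroup of $J$ has this form. As $\wh X \cap N_0=X$, we see that
\begin{equation} \label{inj}
S \mapsto S \cap N_0 \mbox{ is injective on } {\rm Syl}_s(J), \mbox{ for every } s.
\end{equation}

Next we show that $N_0$ is subnormal in $J$. Fix $j$, write $r=r_j$, and let $X$ be a Sylow $s$-subgroup of $N_0$ with $s \neq r$. Let $\gamma \in \wh N_j$. By Lemma \ref{conj}, $\wh X^\gamma=\wh Y$ for some Sylow $s$-subgroup $Y$ of $N_0$ with $YN_j=XN_j$. So $\langle X^\gamma,Y \rangle$ is an $s$-subgroup of $Y\wh N_j$. Modulo $\wh N_{j+1}$, the group $Y$ is a Sylow $s$-subgroup of $Y\wh N_j$. Therefore
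\[
X^\gamma \leq Y\wh N_{j+1}.
\]
It follows that $O^r(N_0)\wh N_{j+1}$ is normal in $N_0\wh N_j$. The quotient is an $r$-group, so $N_0\wh N_{j+1}$ is subnormal in $N_0\wh N_j$. Letting $j$ vary, we obtain a series
\[
N_0=J_0 \lhd J_1 \lhd \ldots \lhd J_l=J.
\]

Intersection gives surjections ${\rm Syl}_s(J_{i+1}) \rightarrow {\rm Syl}_s(J_i)$, and by (\ref{inj}) these are all bijections. So, for $S \in {\rm Syl}_s(J_{i+1})$, the groups $S$ and $S \cap J_i$ have the same normalizer in $J_{i+1}$. As $(S \cap J_i)J_i^\fn \lhd J_{i+1}$, the Frattini argument gives
\[
J_{i+1}=N_{J_{i+1}}(S)J_i^\fn.
\]
This holds for all $s$, so $J_{i+1}/J_i^\fn$ is nilpotent. Thus $J_{i+1}^\fn=J_i^\fn$ for all $i$.
\end{proof}

Set $K=J^\fn$. Then $K \leq N_0$, and $K^\psi=K$ for every model $\psi$. If $|N|$ is odd, then $N_0=N$ and $R(H^\psi)=K=R(H)$, which is the last statement of Theorem \ref{lin}.

For the rest of this section we assume $2 \in \pi$. Put
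\[
A=J/K, \qquad A_\psi=N_0^\psi/K.
\]
The group $A$ is nilpotent. It is generated by the groups $A_\psi$, which have odd order because $O^2(N_0^\psi)=N_0^\psi$. So $|A|$ is odd.

\begin{lemma} \label{meet}
If $Q \leq N$ is almost tame, then $\wh Q \cap J \leq K$.
\end{lemma}

\begin{proof}
It suffices to show that $S=\wh Q \cap J$ is a $2$-group. Let $y$ be as in the definition of almost tame, and let $U$ be an irreducible submodule on which $Q$ is not tame. We show that $S$ acts on the plane $U$ within $\{\pm 1\}$.

For each model $\psi$, the group induced on $U$ by $Q^\psi$ is a $2$-group with the lattice of $Q_8$, and so is isomorphic with $Q_8$. In particular, $\wh Q$ acts within $SL(U)$. The group $\langle y \rangle^\psi$ has odd order and normalizes $Q^\psi$. If $C_Q(U) \leq Q_1$ and $Q_1$ has index two in $Q$, then $Q \cap \langle Q_1,y \rangle \neq Q_1$. Hence $\langle y \rangle^\psi$ does not normalize $Q_1^\psi$. So the image of $(Q\langle y \rangle)^\psi$ in $PGL(U)$ is isomorphic with $A_4$.

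By Lemma \ref{conj}, this $A_4$ normalizes the image $\ov S$ of $S$ in $PGL(U)$. Their product is solvable, and so is isomorphic with $A_4$ or $S_4$. If $\ov S \neq 1$, then the image of $Q^\psi$ is $O_2(\ov S)$, for every $\psi$. All the $Q^\psi$ then induce the same subgroup of $SL(U)$, contrary to the choice of $U$. Thus $\ov S=1$.
\end{proof}

\begin{lemma} \label{cent}
If $Q \leq N$ is almost tame and $\psi$ is a model, then
\[
C_A(Q^\psi)=C_A(\wh Q) \quad \mbox{and} \quad [A,Q^\psi] \leq A_\psi.
\]
\end{lemma}

\begin{proof}
The hull of $QK$ is $\wh QK$. If $c \in J$ normalizes $\wh QK$, then Lemma \ref{meet} gives $[c,\wh Q] \leq \wh QK \cap J=K$, so $cK \in C_A(\wh Q)$.

Let $\gamma \in J$. By Lemma \ref{conj}, $\wh Q^\gamma=\wh Q_1$ for some $2$-group $Q_1$ with $Q_1N_0=QN_0$. Both $Q^\psi K/K$ and $Q_1^\psi K/K$ are Sylow $2$-subgroups of $(QN_0)^\psi/K$. So $(Q^\psi K)^a=Q_1^\psi K$ for some $a \in N_0^\psi$. By Lemma \ref{conj}, $(\wh QK)^a=\wh Q_1K$, so $\gamma a^{-1}$ normalizes $\wh QK$. Hence
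\[
A=C_A(\wh Q)A_\psi,
\]
which gives the second claim. If $a \in N_0^\psi$ centralizes $Q^\psi$ modulo $K$, then $a$ normalizes $\wh QK$, again by Lemma \ref{conj}. So $C_{A_\psi}(Q^\psi) \leq C_A(\wh Q)$, and the first claim follows from the same factorization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Let $T$ be a Sylow $2$-subgroup of $N$ and let $\psi$ be a model. By Proposition \ref{sylow} and Lemma \ref{cent}, we have $C_A(T^\psi)=C_A(\wh T)$ and $[A,T^\psi] \leq A_\psi$. The group $N^\psi/K$ is an extension of the nilpotent group $A_\psi$, of odd order, by a $2$-group. By coprime action,
\begin{equation} \label{rform}
R(H^\psi)/K=[A_\psi,T^\psi]=[A,T^\psi].
\end{equation}

Choose $d \in \wh T$ such that $T$ and $(T^\psi)^d$ lie in one Sylow $2$-subgroup $T^*$ of $\wh T$. These three groups have the same centralizer in $A$, namely $C_A(\wh T)$.

If $T_1 \lhd T_2 \leq T^*$ and $C_A(T_1)=C_A(T_2)$, then $T_2$ normalizes $[A,T_1]$. It also centralizes $A/[A,T_1]$, since this quotient is covered by $C_A(T_1)$. So $[A,T_1]=[A,T_2]$. Applying this along subnormal series in $T^*$, we get
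\[
[A,T]=[A,T^*]=[A,T^\psi]^d.
\]
Now (\ref{rform}), for $\psi$ and for the identity model, gives $R(H)=R(H^\psi)^d$.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{mainproof}

We first check that (M1) and (M2) can be read from the subgroup lattice.

\begin{lemma} \label{visible}
Let $\varphi$ be a projectivity from the solvable group $G$ to $\ov G$. Let $V$ be a noncyclic minimal normal subgroup of $G$ with a complement $M$, and let $X \leq M$ and $U \leq V$. Then $X$ normalizes (respectively, centralizes) $U$ if and only if $X^\varphi$ normalizes (respectively, centralizes) $U^\varphi$.
\end{lemma}

\begin{proof}
By Lemma \ref{proj}(1), the hypotheses are symmetric in $G$ and $\ov G$. The claim on normalizers holds because $X$ normalizes $U$ exactly when $\langle X,U \rangle \cap V=U$.

Suppose that $X$ centralizes $U$. We may assume that $X$ is cyclic of prime power order, and then so is $X^\varphi$. Say $V$ is a $p$-group. As $V \leq G^\fu$, Lemma \ref{proj}(3) applies to $p$. If $X$ is a $p$-group, then $X^\varphi$ is a $p$-group normalizing each subgroup of $U^\varphi$, and so centralizes $U^\varphi$. Otherwise, $X$ is the only complement to $U$ in $UX$. Then $X^\varphi$ is the only complement to $U^\varphi$ in $U^\varphi X^\varphi$, so it is normal there and centralizes $U^\varphi$.
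\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\ov G$ is finite, as its lattice is finite, and it is solvable by Theorem \ref{known}(a). A projectivity $\varphi$ from $G$ to $\ov G$ maps $\Phi(G)$ to $\Phi(\ov G)$. So we may assume that both Frattini subgroups are trivial.

Let $E$ be the product of those minimal normal subgroups $V$ of $G$ for which $G/C_G(V)$ is not supersolvable. Write $E$ as a direct product of such subgroups, all of which are noncyclic. Let $V_1,\ldots,V_n$ be the factors of rank at least three, let $E_3$ be their product, and let $E_2$ be the product of the factors of rank two. Let $H$ be a complement to $E$ in $G$. We claim that
\begin{equation} \label{shape}
R(G)=E_2 \times (E_3 \rtimes R(H)), \mbox{ with $R(H)$ faithful on $E_3$.}
\end{equation}

A minimal normal subgroup not contained in $R(G)$ is centralized by $G^\fu$, because $G^\fu/R(G)$ is nilpotent. Hence $E \leq R(G)$, and $R(G)=ER(H)$. Each solvable subgroup $X$ of $GL_2(p)$ has $R(X)=1$, by the list of solvable subgroups of $PGL_2(p)$. So $R(H)$ centralizes $E_2$.

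The kernel of $R(H)$ on $E_3$ is thus normal in $G$. Suppose that it contains a minimal normal subgroup $V$ of $G$, and let $M$ be a complement to $V$. As $V \not\leq E$, the group $M/C_M(V)$ is supersolvable. Therefore $R(G/C_M(V))=1$, and we get the contradiction $V \leq R(G) \leq M$. This proves (\ref{shape}).

If $V$ is any noncyclic minimal normal subgroup of $G$, Lemma \ref{visible} shows that $G/C_G(V)$ and $\ov G/C_{\ov G}(V^\varphi)$ have isomorphic lattices. By Theorem \ref{known}(b) and Lemma \ref{proj}(1), the groups $E^\varphi,E_2^\varphi,V_k^\varphi,H^\varphi$ play in $\ov G$ the roles of $E,E_2,V_k,H$. In particular, (\ref{shape}) holds for them, and $E_2^\varphi \cong E_2$.

By the fundamental theorem of projective geometry, the restriction of $\varphi$ to $\cl(V_k)$ is induced by a linear isomorphism $V_k \rightarrow V_k^\varphi$. We use it to identify the two spaces. Then $H$ and $H^\varphi$ both map to $\Delta=\prod_k GL(V_k)$. Since $H$ lies in a complement to each $V_k$, Lemma \ref{visible} applies. It shows that $\varphi$ matches the two kernels, and induces between the two images a projectivity satisfying (M1) and (M2). By Theorem \ref{lin}, the images of $R(H)$ and $R(H^\varphi)$ are conjugate in $\Delta$. Now (\ref{shape}) gives $R(G) \cong R(\ov G)$.
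\end{proof}

\section{Nonisomorphic groups with the same lattice} \label{exsec}

Our examples follow Rottl\"ander's idea of changing a coprime action without changing its invariant subgroups.

\begin{lemma} \label{twist}
Suppose that $H$ acts in two ways on an abelian group $E$ of order prime to $|H|$. If each $X \leq H$ has the same invariant subgroups and the same fixed points in both actions, then the two semidirect products have isomorphic subgroup lattices.
\end{lemma}

\begin{proof}
Write $E$ additively. By the Schur--Zassenhaus theorem, each subgroup of either product has the form $UX^v$, where $X \leq H$, $v \in E$, and $U \leq E$ is $X$-invariant. We have $U_1X_1^{v_1} \leq U_2X_2^{v_2}$ if and only if
\[
U_1 \leq U_2, \quad X_1 \leq X_2 \quad \mbox{and} \quad v_1-v_2 \in U_2+C_E(X_1).
\]
These conditions are the same for the two actions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
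In each part we give a group $H$, two faithful irreducible modules $V,V'$ in distinct characteristics prime to $|H|$, and an automorphism $\theta$ of $H$. We set $G=(V \times V') \rtimes H$, and obtain $\ov G$ by twisting the action on $V'$ by $\theta$. In both groups the only minimal normal subgroups are $V$ and $V'$. These have complements, so both Frattini subgroups are trivial.

(1) Let $Y=\{(a_1,a_2,a_3) \in \ff_5^3:a_1+a_2+a_3=0\}$, and let $y$, of order nine, act on $Y$ by cycling the coordinates. This action is irreducible. Set $H=Y \rtimes \langle y \rangle$, and let $\theta$ invert $Y$ and fix $y$.

For $p \in \{31,61\}$, choose $\zeta,\omega \in \ff_p^\times$ of orders five and three. Induce to $H$ the character of $Y \times \langle y^3 \rangle$ given by $(a_1,a_2,a_3) \mapsto \zeta^{a_1}$ and $y^3 \mapsto \omega$. This yields modules $V=\ff_{31}^3$ and $V'=\ff_{61}^3$.

Each element outside $Y\langle y^3 \rangle$ has characteristic polynomial $x^3-\omega^{\pm 1}$, which is irreducible because $9 \nmid p-1$. So each subgroup of $H$ is either irreducible on $V'$ in both actions, or contained in $Y\langle y^3 \rangle$ and therefore $\theta$-invariant. By Lemma \ref{twist}, $\cl(G) \cong \cl(\ov G)$.

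In both groups, $VV'Y$ has cyclic quotient and all chief factors below it are noncyclic. Hence it equals the derived subgroup and both residuals. Let $\Omega$ be the set of three coordinate functions on $Y$. An isomorphism between the two versions of $VV'Y$ would induce an automorphism of $Y$. The action on $V$ forces this automorphism to preserve $\Omega$, while the action on $V'$ forces it to map $\Omega$ to $-\Omega$. As $\Omega \neq -\Omega$, there is no such isomorphism.

(2) Let $H=SL_2(5)$ and let $\theta$ be an outer automorphism. For $p \in \{59,179\}$, the group $H$ has two faithful representations of degree two over $\ff_p$, and every outer automorphism exchanges them. Choose such modules $V=\ff_{59}^2$ and $V'=\ff_{179}^2$.

As $\gcd(p-1,60)=2$, no noncentral element of $H$ has an eigenvalue in $\ff_p$. So every subgroup other than $1$ and $Z(H)$ is irreducible, and Lemma \ref{twist} applies. Both $G$ and $\ov G$ are perfect. An isomorphism between them would induce an automorphism of $H$. The action on $V$ forces this automorphism to be inner, and the action on $V'$ forces it to be outer. Hence $G \not\cong \ov G$.
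\end{proof}

\end{document}
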